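\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One-sided approximate identities for ideals in $L(L^p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exactly two non trivial closed ideals in $L(L^1)$ have a right approximate
identity: the compact operators and the operators that factor through $\ell^1$.
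With a theorem of Johnson and Schechtman, this determines the closed ideals in
$L(L^p)$ with a one-sided approximate identity for all $1\le p<\infty$. We also
find the values of $p$ for which the compact operators remain the only example
when the approximate identity may be taken from the maximal ideal. On the left
they are $1\le p\le2$, and on the right they are $2\le p<\infty$. This answers a
question of Johnson and Schechtman.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(L^p)$ be the Banach algebra of bounded linear operators on real or complex
$L^p=L^p(0,1)$, $1\le p<\infty$. An ideal is \emph{non trivial} if it is neither
$\{0\}$ nor $L(L^p)$. The smallest non trivial closed ideal is the ideal $\cK$ of
compact operators. The largest is the set $\cM$ of operators through which the
identity $\Id$ of $L^p$ does not factor \cite{es}, \cite{jmst}. For $p\ne2$ there
are at least a continuum of closed ideals in between \cite{jps}, \cite{js1}. We
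write $\Gamma_{\ell^p}$ for the ideal of operators on $L^p$ that factor through
$\ell^p$. It is contained in $\cM$ when $p\neq2$. The following terminology is
from \cite{js}.

\begin{dfn}
Let $\cI$ be an ideal in $L(L^p)$ and let $\mathcal S\subset L(L^p)$. An
\emph{$\mathcal S$--left approximate identity} for $\cI$ is a net $(U_\alpha)$ in
$\mathcal S$, not necessarily bounded, with $\|U_\alpha T-T\|\to0$ for all
$T\in\cI$. For an \emph{$\mathcal S$--right approximate identity} one requires
$\|TU_\alpha-T\|\to0$. The prefix is dropped when $\mathcal S=\cI$.
\end{dfn}

The main theorem of Johnson and Schechtman \cite[Theorem 2.1]{js} says that among
the non trivial closed ideals only $\cK$ has a left approximate identity. Duality
gives the same on the right when $p>1$. Two matters were left unresolved.

The first is the right side for $p=1$. There $\Gamma_{\ell^1}$ has a right
approximate identity \cite[Theorem 3.1]{js}, and a closed ideal containing a
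biased coin convolution has no $\cM$--right approximate identity
\cite[Theorem 3.4]{js}. Recently Nasseri \cite{nas}, answering a question in
\cite{js}, showed that the ideal of Dunford--Pettis operators has no right
approximate identity. Both negative results depend on the presence of particular
convolution operators in the ideal.

The second is whether the main theorem holds for $\cM$--left approximate
identities. This stronger form is proved for $1<p<2$ in \cite[Corollary 2.2]{js}.
For $p=1$ and for $p>2$ it is obtained there only for ideals that contain a non
strictly singular operator. For $p>2$, Johnson and Schechtman ask whether any of
the remaining ideals, other than $\cK$, has an $\cM$--left approximate identity.

We settle both matters.

\begin{thm}\label{main}
Let $1\le p<\infty$ and let $\cI$ be a non trivial closed ideal in $L(L^p)$.
\begin{enumerate}
\item[(a)] $\cI$ has a right approximate identity if and only if $\cI=\cK$, or
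$p=1$ and $\cI=\Gamma_{\ell^1}$.
\item[(b)] Let $p=1$. Then $\cI$ has an $\cM$--right approximate identity if and
only if $\cI\subset\Gamma_{\ell^1}$, and an $\cM$--left approximate identity if
and only if $\cI=\cK$.
\item[(c)] $\cK$ is the only non trivial closed ideal with an $\cM$--left
approximate identity if and only if $p\le2$. It is the only one with an
$\cM$--right approximate identity if and only if $p\ge2$.
\item[(d)] $\cI$ has an $\cM$--left approximate identity if and only if it has a
$\Gamma_{\ell^p}$--left approximate identity. The same holds on the right.
\end{enumerate}
\end{thm}

Sections \ref{right} and \ref{leftone} treat the two sides for $p=1$, and Section
\ref{leftp} treats $p>2$. In that last case we obtain the criterion (d) and a
sharp family of examples, but not an intrinsic description of all the ideals with
an $\cM$--left approximate identity.

We write $\ip fg=\int fg$, and $|A|$ for the measure of $A$. We use the following
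classical facts about operators on $L^1$. The ideal $\Gamma_{\ell^1}$ is closed
and consists of the \emph{representable} operators, those of the form
$f\mapsto\int f(t)k(t)\,dt$ with $k:(0,1)\to L^1$ bounded and strongly measurable
(Lewis and Stegall; see \cite[Chapter III]{du}). The identity of $\ell^1$ factors
through every non weakly compact operator, and the product of two weakly compact
operators is compact \cite[Chapter 5]{ak}. Finally, every operator $T$ is a linear
combination of positive operators. In particular $T$ is \emph{dominated} by a
positive operator $V$, meaning that $|Tf|\le V|f|$ for all $f$.

\section{Right approximate identities in $L(L^1)$}\label{right}

\begin{thm}\label{thm:right}
A non trivial closed ideal $\cI$ in $L(L^1)$ has an $\cM$--right approximate
identity if and only if $\cI\subset\Gamma_{\ell^1}$. It has a right approximate
identity if and only if it is $\cK$ or $\Gamma_{\ell^1}$.
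\end{thm}

All we need to know about an operator in $\cM$ is that it puts no mass on the
diagonal. This belongs to Kalton's circle of ideas \cite{kal}; we include a proof.

\begin{lem}\label{diag}
Let $(\cP_n)$ be successively finer finite partitions of $(0,1)$ into intervals,
with mesh tending to $0$. Every $U\in\cM$ is dominated by a positive operator $V$
such that $\sum_{J\in\cP_n}\ip{V1_J}{1_J}\to0$.
\end{lem}

\begin{proof}
For a positive operator $R$ put $D_n(R)f=\sum_{J\in\cP_n}1_JR(1_Jf)$. Then
$0\le D_{n+1}(R)\le D_n(R)\le R$, so $D_n(R)$ converges strongly. The limit
commutes with multiplication by $1_J$ for each $J\in\bigcup_n\cP_n$. It is
therefore multiplication by a bounded function.

Write $U=\sum_{j=1}^4c_jU_j$ with $U_j\ge0$ and $|c_j|=1$, and let $\varphi_j$ be
the function just associated with $U_j$. Put $\varphi=\sum c_j\varphi_j$ and
$Vf=\sum(U_jf-\varphi_jf)$. Then $V\ge0$, $|Uf-\varphi f|\le V|f|$, and
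$D_n(V)\to0$ strongly. So the functions $\rho_n=D_n(V)^*1\ge0$ satisfy
$\int\rho_n=\sum_{J\in\cP_n}\ip{V1_J}{1_J}\to0$.

It remains to see that $\varphi=0$. Otherwise there are $c>0$, an index $n$, and a
set $E$ of positive measure inside some $J\in\cP_n$, such that $|\varphi|\ge2c$
and $\rho_n\le c$ on $E$. For $f\in L^1(E)$,
\[
\|1_EUf-\varphi f\|_1\le\int_JV|f|=\int\rho_n|f|\le c\|f\|_1 .
\]
Thus $f\mapsto1_EUf$ is invertible on $L^1(E)$, which is isometric to $L^1$. This
contradicts $U\in\cM$.
\end{proof}

Fix $T\in L(L^1)$. For $f\in L^1$ and $\delta>0$ let
\[
\kappa_\delta(f)=\sup\sum_{Q\in\cQ}\|1_{A_Q}T(f1_Q)\|_1,
\qquad \kappa(f)=\lim_{\delta\downarrow0}\kappa_\delta(f),
\]
where the supremum is over all finite measurable partitions $\cQ$ of $(0,1)$ and
all sets $A_Q$ with $|A_Q|\le\delta$. The $\kappa_\delta$ are seminorms that
decrease as $\delta\downarrow0$, so $\kappa$ is a seminorm.

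\begin{lem}\label{kappa}
If $\kappa(1)=0$, then $T$ is representable.
\end{lem}

\begin{proof}
Put $k_n(t,s)=|Q|^{-1}(T1_Q)(s)$, where $Q$ is the dyadic interval of length
$2^{-n}$ containing $t$. This is a martingale on the unit square. For each $t$ the
set $\{s:|k_n(t,s)|>C\}$ has measure at most $\|T\|/C$, so
$\iint_{\{|k_n|>C\}}|k_n|\le\kappa_{\|T\|/C}(1)$. Hence $(k_n)$ is uniformly
integrable and converges in $L^1((0,1);L^1)$. Its limit $k$ satisfies
$\|k(t)\|_1\le\|T\|$ a.e., and $T1_Q=\int_Qk(t)\,dt$ for every dyadic $Q$.
\end{proof}

A \emph{density} is a non negative function with integral $1$. The next lemma
splits a density into densities that are weakly close to it, but whose images
under $T$ have mass on very small sets.

\begin{lem}\label{split}
Let $f$ be a density, let $G\subset L^\infty$ and $X\subset L^1$ be finite, and
let $\eta>0$. Then $f$ is a finite convex combination $\sum w_if_i$ of densities,
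with $0<w_i\le1/2$, and there are $g_i$ in the unit ball of $L^\infty$, such that
\begin{enumerate}
\item[(i)] $|\ip{f_i-f}{g}|\le\eta$ for all $i$ and all $g\in G$;
\item[(ii)] $|\ip{x}{g_i}|\le\eta$ for all $i$ and all $x\in X$;
\item[(iii)] $\sum w_i\re\ip{Tf_i}{g_i}\ge\kappa(f)-\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Partition $\{f>0\}$ into sets $F_1,\dots,F_m$ of positive measure on each of which
every $g\in G$ has oscillation at most $\eta$. Put $c_k=\int_{F_k}f$. Let $W$ be a
positive operator dominating $T$. Choose $\delta>0$ so that $|A|\le m\delta$
implies
\[
\int_AWf\le\frac{\eta}{2m}\qquad\text{and}\qquad\int_A|x|\le\eta\quad(x\in X).
\]
Take $\cQ$ and $(A_Q)$ for which the sum in the definition of $\kappa_\delta(f)$
is at least $\kappa(f)-\eta/2$. Refining $\cQ$, with each piece of $Q$ keeping the
set $A_Q$, does not decrease that sum. After discarding the sets on which $f=0$
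a.e., we may therefore assume that each $Q$ lies in some $F_k$ and that
$a_Q=\int_Qf>0$. Put $f_Q=f1_Q/a_Q$. Choose $h_Q$ with $|h_Q|\le1_{A_Q}$ and
$\ip{Tf_Q}{h_Q}=\|1_{A_Q}Tf_Q\|_1$.

Pick independent random members $Q_k\subset F_k$ of $\cQ$, $1\le k\le m$, where
$Q_k=Q$ with probability $a_Q/c_k$. Set
\[
Z_k=\bigcup_{l\ne k}A_{Q_l},\qquad f'=\sum_kc_kf_{Q_k},\qquad
g'=\sum_kh_{Q_k}(1-1_{Z_k}).
\]
The random density $f'$ has expectation $f$. It has the same integral as $f$ over
each $F_k$, so it satisfies (i). The summands of $g'$ are disjointly supported.
Thus $|g'|\le1$, and $g'$ satisfies (ii) because its support has measure at most
$m\delta$. Also $|g'-h_{Q_k}|\le1_{Z_k}$, so
\[
\re\ip{Tf'}{g'}\ge\sum_kc_k\ip{Tf_{Q_k}}{h_{Q_k}}-\sum_k\int_{Z_k}W(c_kf_{Q_k}).
\]
The first sum has expectation at least $\kappa(f)-\eta/2$. The set $Z_k$ is
independent of $Q_k$, and $c_kf_{Q_k}$ has expectation $f1_{F_k}\le f$. So each
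term of the second sum has expectation at most $\eta/(2m)$. To obtain
$(w_i,f_i,g_i)$, list every outcome twice, each time with half of its probability.
\end{proof}

We iterate the lemma to build a bush, as in the theory of the Radon--Nikod\'ym
property. The nodes are split one at a time. This plays the role that the use of a
new Rademacher function at each node plays in \cite[Theorem 3.4]{js}.

\begin{prp}\label{bush}
For every $\ep>0$ there is a contraction $B\in L(L^1)$ such that
$\|TB-TBU\|\ge\kappa(1)-\ep$ for all $U\in\cM$.
\end{prp}

\begin{proof}
We construct a tree of intervals $L$, each carrying a density $f_L$ and, except
for the root, a function $g_L$. The root is $(0,1)$, with density $1$. At each
step we split one interval, finishing one generation before starting the next. If
$J$ is to be split at step $i\ge1$, apply Lemma \ref{split} to $f_J$ with
$\eta=\ep2^{-i}$. Take for $G$ all the functions $T^*g_L$, and for $X$ all the
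functions $Tf_L$, defined so far. Divide $J$ into subintervals whose relative
lengths are the weights, and attach to them the functions given by the lemma.

Let $\cP_n$ be the $n$th generation, the root being generation $0$. It is a
partition of mesh at most $2^{-n}$. The formula $B1_L=|L|f_L$ is consistent and
defines a contraction on $L^1$. Put $S=TB$. Since $\sum_{J\in\cP_n}|J|f_J=1$ and
$\kappa$ is a seminorm, (iii) gives
\begin{equation}\label{eq:lower}
\re\sum_{L\in\cP_{n+1}}\ip{S1_L}{g_L}
\ge\sum_{J\in\cP_n}|J|\kappa(f_J)-\ep\ge\kappa(1)-\ep .
\end{equation}

We claim that if $L$ is a child of $J\in\cP_n$, then
\begin{equation}\label{eq:local}
|S^*g_L|\le\ep2^{-n}\quad\text{a.e. outside }J.
\end{equation}
Suppose that $J$ is split at step $i$; then $i\ge n+1$. Let $L'$ be an interval of
generation greater than $n$ that is disjoint from $J$. It lies in an interval
$L''\neq J$ that was present, and not yet split, just before step $i$. By (ii),
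$|\ip{Tf_{L''}}{g_L}|\le\ep2^{-i}$. The splittings that lead from $L''$ to $L'$
occur at distinct steps after $i$, and at those steps $T^*g_L\in G$. So (i) gives
$|\ip{Tf_{L'}}{g_L}|\le\sum_{l\ge i}\ep2^{-l}\le\ep2^{-n}$. Since
$\ip{Tf_{L'}}{g_L}$ is the average of $S^*g_L$ over $L'$, the claim follows by
martingale convergence.

Now let $U\in\cM$ and take $V$ from Lemma \ref{diag}. By \eqref{eq:local},
\[
\sum_{L\in\cP_{n+1}}|\ip{SU1_L}{g_L}|
\le\sum_{L\in\cP_{n+1}}\ip{V1_L}{|S^*g_L|}
\le\|T\|\sum_{J\in\cP_n}\ip{V1_J}{1_J}+\ep2^{-n}\|V\|,
\]
and this tends to $0$. On the other hand,
$\sum_{L\in\cP_{n+1}}|\ip{(S-SU)1_L}{g_L}|\le\|S-SU\|$. Comparison with
\eqref{eq:lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:right}]
If $\cI$ contains a non representable operator, then by Lemma \ref{kappa} and
Proposition \ref{bush} it has no $\cM$--right approximate identity. Conversely,
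the right approximate identity of $\Gamma_{\ell^1}$ from \cite[Theorem 3.1]{js}
serves for every ideal contained in $\Gamma_{\ell^1}$.

Suppose that $\cI$ has a right approximate identity. Since $\cI\subset\cM$, we get
$\cI\subset\Gamma_{\ell^1}$. If some member of $\cI$ is not weakly compact, the
identity of $\ell^1$ factors through it, and so $\cI=\Gamma_{\ell^1}$. Otherwise
every member of $\cI$ is a limit of products of two weakly compact operators, and
so $\cI=\cK$. Finally, the conditional expectations given by finite measurable
partitions form a right approximate identity for $\cK$, because their adjoints
tend strongly to the identity of $L^\infty$.
\end{proof}

\section{Left approximate identities in $L(L^1)$}\label{leftone}

\begin{thm}\label{thm:leftone}
Every non trivial closed ideal $\cI\ne\cK$ in $L(L^1)$ contains an operator $T$ of
norm one such that $\|T-UT\|\ge1/2$ for all $U\in\cM$.
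\end{thm}

Identify $(0,1)$ with the Cantor group $\Delta=\{-1,1\}^\N$. Let $r_k$ be the
coordinate functions, $\cP_n$ the partition generated by $r_1,\dots,r_n$, and
$\E_n$ the corresponding conditional expectation.

Fix disjoint sets $E_k$ of positive measure. For a bounded sequence $x=(x_k)$ in
$L^1$ put $T_xf=\sum_k(\int_{E_k}f)x_k$. Then $\|RT_x\|=\sup_k\|Rx_k\|_1$ for every
operator $R$. Call $x$ an \emph{$\cI$--sequence} if $T_x\in\cI$. These sequences
form a closed subspace of $\ell^\infty(L^1)$. If $R\in\cI$ or $x$ is an
$\cI$--sequence, then $(Rx_k)$ is an $\cI$--sequence. Applying this with $R=T_x$,
we see that if $x$ is an $\cI$--sequence, then so is $(c_kx_{s(k)})$ for any
bounded scalars $c_k$ and any $s:\N\to\N$. In particular the notion does not depend
on the enumeration, and it is preserved by finite unions.

The ideal generated by $T_{(r_k)}$ appears in the introduction of \cite{jps}. A
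Riesz product puts this operator into $\cI$.

\begin{lem}\label{rad}
If $\cI\neq\cK$ is a non trivial closed ideal, then every sequence of independent
symmetric $\{-1,1\}$--valued functions is an $\cI$--sequence.
\end{lem}

\begin{proof}
Such a sequence is the image of $(r_k)$ under an isometry of $L^1$ into itself, so
it is enough to treat $(r_k)$. If $\cI$ contains a non weakly compact operator, it
contains $\Gamma_{\ell^1}$ and hence every $T_x$. Otherwise it contains a weakly
compact operator that is not compact. This yields a weakly null $\cI$--sequence
$(f_n)$ with $\inf_n\|\re f_n\|_1>0$.

Passing to a subsequence, assume that $s_n=\operatorname{sign}(\re f_n)$ tends
weak$^*$ to some $s$. The real functions $v_n=(s_n-s)/4$ are weak$^*$ null and
bounded by $1/2$. By uniform integrability we may also assume that $f_nv_n$ tends
weakly to some $h$. The number $a=\int h$ is not zero, because
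$\re a=\lim\|\re f_n\|_1/4$.

Let $\eta>0$. Choose $N_0$ with $\|\E_Nh-\E_{N_0}h\|_1\le\eta$ for all $N\ge N_0$.
For fixed $N$, the functions $\E_Nf_n$, $\E_Nv_n$ and $\E_N(f_nv_n-h)$ tend
uniformly to $0$ as $n\to\infty$. So we can choose $n_1,N_1,n_2,N_2,\dots$ in turn,
so large that
\[
d_k=(\E_{N_k}-\E_{N_{k-1}})f_{n_k}\qquad\text{and}\qquad
g_k=(\E_{N_k}-\E_{N_{k-1}})v_{n_k}
\]
satisfy $\|d_k-f_{n_k}\|_1\le\eta$ and
$\|\E_{N_{k-1}}(d_kg_k)-\E_{N_0}h\|_1\le2\eta$. Since $-1\le g_k\le1$,
\[
A_mf(t)=\int f(u)\prod_{k=1}^m\bigl(1+g_k(u)r_k(t)\bigr)\,du\qquad(m\ge0)
\]
defines contractions on $L^1$. The $g_k$ are martingale differences, so
$A_l\E_{N_m}=A_m$ for $l\ge m$. Hence the $A_m$ converge strongly to a contraction
$A$, and
\[
Ad_k=A_kd_k=A_{k-1}d_k+r_kA_{k-1}(d_kg_k)=r_kA_{k-1}\E_{N_{k-1}}(d_kg_k).
\]
As $A_{k-1}\E_{N_0}h$ is the constant $a$, we get
$\sup_k\|Af_{n_k}-ar_k\|_1\le3\eta$. Thus $(ar_k)$ is a uniform limit of
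$\cI$--sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leftone}]
We build kernels that equal $1$ on the diagonal of $\Delta\times\Delta$ and are
small away from it. Each is a sum of geometrically decreasing pieces, and each
piece tests an operator only on an $\cI$--sequence.

\medskip\noindent
Step 1: functions on finite groups. Let $\Omega_0=\{-1,1\}^8\times\{-1,1\}$, with
elements $(\chi,\rho)$, and let $\Omega_j=(\Omega_{j-1})^{4^j}$ for $j\ge1$. Each
coordinate of $\Omega_j$ is thus a $\chi$--coordinate or a $\rho$--coordinate. Let
$\zeta\in\Omega_j$ have all $\chi$--coordinates $1$ and all $\rho$--coordinates
$-1$. Call $F$ \emph{odd} if $F(\zeta\omega)=-F(\omega)$ for all $\omega$.

Let $e_0(\chi,\rho)$ be $1$ if $\chi=(1,\dots,1)$ and $0$ otherwise, and let
$\Phi_0=\rho e_0$. For $\omega=(\omega_i)_{i\le4^j}\in\Omega_j$, let $e_j(\omega)$
be $1$ if $e_{j-1}(\omega_i)=1$ for at least two values of $i$, and $0$ otherwise.
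Put
\[
\Phi_j(\omega)=e_j(\omega)\,4^{-j}\sum_i\Phi_{j-1}(\omega_i),\qquad
\Psi_j(\omega)=(1-e_j(\omega))\,4^{-j}\sum_i\Phi_{j-1}(\omega_i).
\]
By induction, $e_j$ depends only on the $\chi$--coordinates, $\Phi_j$ and $\Psi_j$
are odd, and
\[
\Phi_j(1,\dots,1)=1,\qquad|\Phi_j|\le e_j,\qquad|\Psi_j|\le4^{-j}.
\]
The mean $q_j$ of $e_j$ satisfies $q_0=16^{-2}$ and $q_j\le16^jq_{j-1}^2$.
Therefore $q_j\le16^{-j-2}$.

\medskip\noindent
Step 2: the kernels. For $n\ge1$ define a finite family $\Pi_n$ of homomorphisms
$\pi:\Delta\to\Omega_n$ as follows. The $\chi$--coordinates of $\pi$ are chosen
among the $2^n$ Walsh functions generated by $r_1,\dots,r_n$, and there is one
$\pi$ for each possible choice. The $\rho$--coordinates of $\pi$ are functions
$r_k$ with $k>n$. We arrange that no $r_k$ is used twice as a $\rho$--coordinate
in the whole construction.

For $0\le j\le n$, the group $\Omega_n$ is a power of $\Omega_j$. Let $\Pi_{n,j}$
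consist of all the components $\Delta\to\Omega_j$ of the members of $\Pi_n$. For a
function $F$ on $\Omega_j$, let $F^{(n)}(s,t)$ be the average of $F(\pi(st))$ over
$\pi\in\Pi_{n,j}$. Then $\Phi_{j-1}^{(n)}=\Phi_j^{(n)}+\Psi_j^{(n)}$, so
\begin{equation}\label{eq:tel}
H_n:=\Phi_n^{(n)}=\Phi_0^{(n)}-\sum_{j=1}^n\Psi_j^{(n)}.
\end{equation}
We have $H_n(s,s)=1$ and $|H_n|\le1$. If $s$ and $t$ lie in different members of
$\cP_n$, then, as $\pi$ ranges over $\Pi_n$, the $\chi$--coordinates of $\pi(st)$
are independent symmetric signs. In that case $|H_n(s,t)|\le q_n$.

For a kernel $H(s,t)=\sum_if_i(s)g_i(t)$ depending on finitely many coordinates,
and $R\in L(L^1)$, put $[R,H]=\sum_i\ip{Rf_i}{g_i}$. Then $[\Id,H_n]=1$. If
$U\in\cM$ and $V$ is as in Lemma \ref{diag}, then
\[
|[U,H_n]|\le[V,|H_n|]\le q_n\|V\|+\sum_{J\in\cP_n}\ip{V1_J}{1_J}.
\]
Consequently
\begin{equation}\label{eq:one}
[\Id-U,H_n]\to1\qquad(U\in\cM).
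\end{equation}

\medskip\noindent
Step 3: the operator $T$. Let $\pi\in\Pi_{n,j}$. Its range $G_\pi$ is a subgroup
of $\Omega_j$ containing $\zeta$, and each of its fibers has measure $1/\#G_\pi$.
For $a\in G_\pi$ consider the unit vector
\[
x_{\pi,a}=\frac{\#G_\pi}{2}\bigl(1_{\{\pi=a\}}-1_{\{\pi=\zeta a\}}\bigr)
=\frac{\#G_\pi}{\#\Omega_j}\sum_{\gamma}\gamma(a)\,\gamma\circ\pi ,
\]
where $\gamma$ runs over the odd characters of $\Omega_j$. Let $X_j$ be the
countable family of all $x_{\pi,a}$ with $\pi\in\bigcup_n\Pi_{n,j}$.

Fix an odd $\gamma$. The Rademacher factor of highest index in the Walsh function
$\gamma\circ\pi$ is a $\rho$--coordinate of $\pi$. These factors are different for
different $\pi\in\bigcup_n\Pi_{n,j}$, so the functions $\gamma\circ\pi$ are
independent symmetric signs. By Lemma \ref{rad} they form an $\cI$--sequence.
There are finitely many $\gamma$, and the coefficients above have modulus at most
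$1$. So $X_j$ is an $\cI$--sequence. Since $\cI$ is closed, an enumeration $x$ of
$\bigcup_{j\ge0}2^{-j}X_j$ is an $\cI$--sequence too. Let $T=T_x$; it has norm one.

If $F$ is an odd function on $\Omega_j$ and $\pi\in\Pi_{n,j}$, then
\[
F(\pi(st))=\frac1{\#G_\pi}\sum_{a\in G_\pi}x_{\pi,a}(s)\,F(a\pi(t)).
\]
Hence $|[R,F^{(n)}]|\le2^j\|F\|_\infty\|RT\|$ for every operator $R$. By
\eqref{eq:tel},
\[
|[R,H_n]|\le\Bigl(1+\sum_{j\ge1}2^j4^{-j}\Bigr)\|RT\|=2\|RT\|.
\]
Take $R=\Id-U$ and use \eqref{eq:one}.
\end{proof}

\section{Left approximate identities in $L(L^p)$, $2<p<\infty$}\label{leftp}

Let $i_{2,p}:\ell^2\to\ell^p$ be the formal identity, and let $\cI_{2,p}$ be the
closed span of the operators on $L^p$ that factor through it. This is a closed
ideal contained in $\cM$. It differs from $\cK$ because $\ell^2$ and $\ell^p$ embed
complementably into $L^p$.

\begin{thm}\label{thm:leftp}
Let $2<p<\infty$.
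\begin{enumerate}
\item[(a)] The conditional expectations $\E_\cP$, where $\cP$ runs over the
countable measurable partitions of $(0,1)$ directed by refinement, form a
contractive $\Gamma_{\ell^p}$--left approximate identity for $\cI_{2,p}$.
\item[(b)] Every ideal in $L(L^p)$ that has an $\cM$--left approximate identity
has a $\Gamma_{\ell^p}$--left approximate identity.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(a)}]
Each $\E_\cP$ is a contraction that factors through $\ell^p$. So it suffices to
show that $\|(\Id-\E_\cP)Ai_{2,p}\|\to0$ for every contraction $A:\ell^p\to L^p$.
Let $x_k$ be the image under $A$ of the $k$th unit vector. Averaging over signs
gives $\sum|a_k|^2\|x_k\|_2^2\le\|a\|_p^2$ for all $a\in\ell^p$. By duality,
$\sum_k\|x_k\|_2^{2p/(p-2)}\le1$.

Fix $\ep>0$. For $x_k\neq0$ define $\lambda_k$ by
$\lambda_k^{p-2}\|x_k\|_2^2=\ep^p$ and let $F_k=\{|x_k|>\lambda_k\}$. For $x_k=0$
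let $F_k=\emptyset$. Then
\[
\|x_k-x_k1_{F_k}\|_p\le\ep,\qquad
|F_k|\le\ep^{-p^2/(p-2)}\|x_k\|_2^{2p/(p-2)},
\]
the second estimate because $|F_k|\le\lambda_k^{-p}$. So $\sum|F_k|<\infty$.
Choose simple functions $y_k$ supported in $F_k$ with $\|x_k-y_k\|_p\le2\ep$. By
the Borel--Cantelli lemma, the sequence $(y_k(t))_k$ is finitely supported for
almost every $t$. Off a null set it therefore takes only countably many values.
Let $\cP_0$ be the partition into its level sets.

If $\cP$ refines $\cP_0$, then $\E_\cP y_k=y_k$, so
$\|(\Id-\E_\cP)x_k\|_p\le4\ep$ for all $k$. In a unit vector of $\ell^2$, the
coordinates of modulus greater than $\sqrt\ep$ have $\ell^1$ norm at most
$1/\sqrt\ep$, and the others have $\ell^p$ norm at most $\ep^{1/2-1/p}$. Hence
$\|(\Id-\E_\cP)Ai_{2,p}\|\le4\sqrt\ep+2\ep^{1/2-1/p}$.
\end{proof}

For (b) we need two known theorems. The first is the Burkholder--Rosenthal
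inequality \cite{bur}, \cite{ros}: if $(y_k)$ are martingale differences for a
filtration $(\mathcal F_k)$, then
\begin{equation}\label{eq:BR}
\Bigl\|\sum y_k\Bigr\|_p\le\beta_p\Bigl(\sum\|y_k\|_p^p\Bigr)^{1/p}
+\beta_p\Bigl\|\Bigl(\sum\E(|y_k|^2\mid\mathcal F_{k-1})\Bigr)^{1/2}\Bigr\|_p ,
\end{equation}
where $\beta_p$ depends only on $p$. The second is Andrew's theorem \cite{and}
(see also \cite[Chapter 9]{jmst} and the introduction of \cite{llm}): an operator
on $L^p$ whose diagonal with respect to the Haar basis is bounded away from zero
is not in $\cM$.

As before, $\E_n$ is the $n$th dyadic conditional expectation. For a finite
interval of integers $\sigma=(m,n]$ put $Q_\sigma=\E_n-\E_m$. For disjoint
intervals $\sigma_k$,
\begin{equation}\label{eq:blocks}
\Bigl(\sum\|Q_{\sigma_k}f\|_2^2\Bigr)^{1/2}\le\|f\|_2,\qquad
\Bigl(\sum\|Q_{\sigma_k}f\|_p^p\Bigr)^{1/p}\le2\|f\|_p,
\end{equation}
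the second by interpolation between the exponents $2$ and $\infty$. Write
$\|V\|_{p,2}$ for the norm of $V$ from $L^p$ to $L^2$.

\begin{lem}\label{blocks}
Suppose that $\cI$ has an $\cM$--left approximate identity. Let $T\in\cI$ and
$\ep>0$. For integers $C\ge2$ put
\[
\delta_C(\sigma)=\inf\{\|V\|_{p,2}:\ V=Q_\sigma VQ_\sigma,\ \|V\|\le C,\
\|VT-Q_\sigma T\|\le\ep\}.
\]
Then for some $C$ we have $\delta_C(\sigma)\to0$ as $\min\sigma\to\infty$.
\end{lem}

\begin{proof}
Suppose not. Then for each $C$ there is $\theta_C>0$ such that
$\delta_C(\sigma)>\theta_C$ for intervals $\sigma$ starting arbitrarily far out.
Enumerate as $(C_k,J_k)$ all pairs consisting of an integer $C\ge2$ and a dyadic
subinterval of $(0,1)$. Choose intervals $\sigma_1<\sigma_2<\cdots$ and
$\tau_1<\tau_2<\cdots$ so that, with $Q_k=Q_{\sigma_k}$ and $R_k=Q_{\tau_k}$,
\[
\delta_{C_k}(\sigma_k)>\theta_{C_k},\qquad\|Q_kT(\Id-R_k)\|\le2^{-k}.
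\]
To do this, let $a=\max\tau_{k-1}$, or $a=0$ if $k=1$. Take $\sigma_k$ so far out
that $\|Q_kT\E_a\|\le2^{-k-1}$. Then take $\tau_k=(a,b]$ with
$\|Q_kT(\Id-\E_b)\|\le2^{-k-1}$. Both choices are possible because $T\E_a$ and
$Q_kT$ have finite rank. For $l\ne k$ we have $\|Q_lTR_k\|\le2^{1-l}$, and for
fixed $l$ this norm tends to $0$ as $k\to\infty$. Thus
\begin{equation}\label{eq:off}
\sum_{l\ne k}\|Q_lTR_k\|\to0\qquad(k\to\infty).
\end{equation}

Let $Z=\{2,3,\dots\}\times(0,1)$, with counting measure on the first factor, and
let $Y=L^p(Z\times(0,1)^\N)$. Let $u_k$ and $u_k^*$ be the indicator of
$\{C_k\}\times J_k$, normalized in $L^p(Z)$ and in $L^{p'}(Z)$ respectively, where
$1/p+1/p'=1$. Define contractions $\iota_k:L^p\to Y$ and $P_k:Y\to L^p$ by
\[
(\iota_kf)(z,\omega)=u_k(z)f(\omega_k),\qquad
(P_k^*g)(z,\omega)=u_k^*(z)g(\omega_k).
\]
Then $P_k\iota_k=\Id$. For mean zero functions $f_k$, applying \eqref{eq:BR} in
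$\omega$ for each $z$ gives
\begin{equation}\label{eq:place}
\Bigl\|\sum\iota_kf_k\Bigr\|\le\beta_p\Bigl(\sum\|f_k\|_p^p\Bigr)^{1/p}
+\beta_p\Bigl\|\Bigl(\sum\|f_k\|_2^2u_k^2\Bigr)^{1/2}\Bigr\|_p .
\end{equation}
The last norm is at most $(\sum\|f_k\|_2^2)^{1/2}$, by the triangle inequality in
$L^{p/2}$. So \eqref{eq:blocks} shows that $A=\sum\iota_kQ_k$ is a bounded operator
from $L^p$ to $Y$.

The space $Y$ is isometric to $L^p$. After this identification $AT\in\cI$, so
there is $U\in\cM$, acting on $Y$, with $\|UAT-AT\|\le\ep/8$. Put
$V_k=Q_kP_kU\iota_kQ_k$. Then $\|V_k\|\le4\|U\|$ and
\[
V_kT-Q_kT=Q_kP_k(U-\Id)\iota_kQ_kT .
\]
By \eqref{eq:off}, $\|\iota_kQ_kT-ATR_k\|\to0$. Hence
$\limsup_k\|V_kT-Q_kT\|\le\ep/2$.

Fix an integer $C\ge\max(2,4\|U\|)$. For a dyadic interval $J$ let $k=k(J)$ be the
index of $(C,J)$. For all but finitely many $J$ we have
$\|V_k\|_{p,2}\ge\delta_C(\sigma_k)>\theta_C$. For these $J$ there are $f_k,g_k$ in
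the range of $Q_k$ with
\[
\|f_k\|_p\le2,\qquad\|g_k\|_2\le1,\qquad
|\ip{U\iota_kf_k}{P_k^*g_k}|\ge\theta_C .
\]
Let $h_J$ and $h_J^*$ be the Haar function on $J$, normalized in $L^p$ and in
$L^{p'}$. Define $Bh_J=\iota_kf_k$ and $Dh_J^*=P_k^*g_k$. Let $B$ and $D$ vanish on
the constants and on the exceptional Haar functions. By \eqref{eq:place} for $B$,
and by orthogonality in $\omega$ together with $p'<2$ for $D$,
\begin{align*}
\Bigl\|B\sum a_Jh_J\Bigr\|&\le4\beta_p
\Bigl\|\Bigl(\sum|a_Jh_J|^2\Bigr)^{1/2}\Bigr\|_p,\\
\Bigl\|D\sum a_Jh_J^*\Bigr\|&\le
\Bigl\|\Bigl(\sum|a_Jh_J^*|^2\Bigr)^{1/2}\Bigr\|_{p'} .
\end{align*}
The Haar basis is unconditional, so $B:L^p\to Y$ and $D:L^{p'}\to Y^*$ are bounded.
The operator $D^*UB$ is in $\cM$, and all but finitely many of its diagonal entries
have modulus at least $\theta_C$. A finite rank perturbation of it contradicts
Andrew's theorem.
\end{proof}

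\begin{proof}[Proof of Theorem \ref{thm:leftp}{\rm(b)}]
We glue the operators from Lemma \ref{blocks} by a blocking argument of the kind
used in \cite{joh}. Let $T\in\cI$. In the notation of the lemma,
$\|Q_\sigma T\|_{p,2}\le\ep+\delta_C(\sigma)\|T\|$. Since $\ep$ is arbitrary,
$\|Q_\sigma T\|_{p,2}\to0$ as $\min\sigma\to\infty$.

Now fix $\ep>0$ and the corresponding $C$. Given $0=n_0<n_1<\cdots$, put
$Q_1=V_1=\E_{n_1}$. For $k\ge2$ put $Q_k=\E_{n_k}-\E_{n_{k-1}}$ and
$R_k=\E_{n_{k+1}}-\E_{n_{k-2}}$. Choose each $n_k$ sufficiently large in terms of
its predecessors. Then for $k\ge2$ there is $V_k=Q_kV_kQ_k$ such that, with
$D_k=V_kT-Q_kT$,
\begin{gather*}
\|V_k\|\le C,\qquad\|D_k\|\le\ep,\qquad
2^{n_{k-2}/2}\max(\|V_k\|_{p,2},\|D_k\|_{p,2})\le\ep2^{-k},\\
(C+2)\|Q_kT(\Id-R_k)\|\le\ep2^{-k}.
\end{gather*}
Indeed, the first line and the smallness of $Q_kT\E_{n_{k-2}}$ only require
$n_{k-1}$ to be large in terms of $n_{k-2}$. The smallness of
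$Q_kT(\Id-\E_{n_{k+1}})$ only requires $n_{k+1}$ to be large in terms of $n_k$.

Let $y_k$ be in the range of $Q_k$, $k\ge2$. Apply \eqref{eq:BR} separately to the
even and the odd indices, and use
$\E_{n_{k-2}}|y_k|^2\le2^{n_{k-2}}\|y_k\|_2^2$. This gives
\begin{equation}\label{eq:glue}
\Bigl\|\sum_{k\ge2}y_k\Bigr\|_p\le
2\beta_p\Bigl(\sum_{k\ge2}\|y_k\|_p^p\Bigr)^{1/p}
+2\beta_p\sum_{k\ge2}2^{n_{k-2}/2}\|y_k\|_2 .
\end{equation}
The space $(\sum_k\E_{n_k}L^p)_p$ is isometric to $\ell^p$. The map
$f\mapsto(Q_kf)$ into it is bounded by \eqref{eq:blocks}, and the map
$(z_k)\mapsto\sum V_kz_k$ out of it is bounded by \eqref{eq:glue}. So their
composition $U=\sum_kV_k$ is in $\Gamma_{\ell^p}$.

Let $\|f\|_p\le1$. Since $D_k=(V_k-Q_k)Q_kT$, we have
$\|D_kf\|_p\le\ep\|R_kf\|_p+\ep2^{-k}$. Applying \eqref{eq:blocks} to each residue
class of $k$ modulo $3$ gives $(\sum\|R_kf\|_p^p)^{1/p}\le4$. By \eqref{eq:glue},
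\[
\|UTf-Tf\|_p=\Bigl\|\sum_{k\ge2}D_kf\Bigr\|_p\le12\beta_p\ep .
\]

So each $T\in\cI$ is in the closure of $\Gamma_{\ell^p}T$. Given
$T_1,\dots,T_m\in\cI$, identify $L^p$ with the $\ell^p$ sum of $m$ copies of itself
and apply this to $T(f_1,\dots,f_m)=\sum T_if_i$. One $U$ then works for all the
$T_i$, and this yields the required net.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $p$, the ideal $\cK$ has left and right approximate identities of finite
rank operators. This disposes of $p=2$, where there is no other non trivial closed
ideal. For $p=1$ use Theorems \ref{thm:right} and \ref{thm:leftone} and
\cite[Theorem 3.1]{js}. The left-sided parts of (c) and (d) follow from
\cite[Corollary 2.2]{js} when $1<p<2$, and from Theorem \ref{thm:leftp} when $p>2$.
For $1<p<\infty$, taking adjoints exchanges left with right and $p$ with $p'$, and
it respects $\cK$, $\cM$ and $\Gamma_{\ell^p}$. This gives the right-sided parts,
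and with \cite[Theorem 2.1]{js} it gives (a).
\end{proof}

The two halves of Theorem \ref{thm:leftp} locate the exact threshold for the
sequences that span Rosenthal's spaces \cite{ros}.

\begin{cor}
Let $2<p<\infty$. Let $s_n$ be independent symmetric $\{-1,0,1\}$--valued
functions with $m_n=|\{s_n\ne0\}|>0$, and let $S:\ell^2\to L^p$ send the $n$th unit
vector to $s_n/\|s_n\|_p$. The closed ideal spanned by the operators that factor
through $S$ has an $\cM$--left approximate identity if and only if
$\sum m_n<\infty$.
\end{cor}

\begin{proof}
By \eqref{eq:BR},
$\|Sa\|_p\le\beta_p\|a\|_p+\beta_p(\sum|a_n|^2m_n^{1-2/p})^{1/2}$. So $S$ is
bounded. If $\sum m_n<\infty$, H\"older's inequality shows that $S$ factors through
$i_{2,p}$, and Theorem \ref{thm:leftp}(a) applies.

Suppose that $\sum m_n=\infty$ and that an $\cM$--left approximate identity exists.
By Theorem \ref{thm:leftp}(b) there is $U\in\Gamma_{\ell^p}$ with
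$\|Us_n-s_n\|_p\le\|s_n\|_p/2$ for all $n$. Then $\re\ip{Us_n}{s_n}\ge m_n/2$.
Choose disjoint finite sets $F_k$ with $1\le\sum_{n\in F_k}m_n\le2$. Averaging over
signs, we find $f_k=\sum_{n\in F_k}\pm s_n$ with $\re\ip{Uf_k}{f_k}\ge1/2$. The
$f_k$ are orthogonal, and bounded in $L^p$ by \eqref{eq:BR}, so they are weakly
null. By Pitt's theorem $U$ is compact as a map into $L^2$. Hence
$\ip{Uf_k}{f_k}\to0$, a contradiction.
\end{proof}

For $p>2$ we do not know whether the particular net $(\E_\cP)$ works for every
closed ideal that has an $\cM$--left approximate identity. If it does, there is a
largest such ideal, as there is on the right side for $p=1$.

\end{document}
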